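# Switching to H-free graphs is NP-complete for all but finitely many H

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, we study whether an input graph can be Seidel-switched to a graph with no induced $H$. We prove that this problem is NP-complete for every sufficiently large $H$. We also prove NP-completeness for all paths on at least six vertices, all cycles on at least five vertices, and all complete graphs on at least four vertices. This proves a conjecture of Antony, Cao, Pal and Sandeep. All the hardness results come with tight lower bounds under the Exponential Time Hypothesis (ETH). For the diamond we give a polynomial-time algorithm.

## 1. Introduction

*Switching* a vertex set $A$ of a graph reverses all adjacencies between $A$ and its complement. The problem $\mathrm{Switch}(H)$ asks whether an input graph has a switching with no induced copy of $H$. Call $H$ **hard** if $\mathrm{Switch}(H)$ is NP-complete and, under ETH, has no $2^{o(N)}$-time algorithm on $N$-vertex inputs. Exhaustive search takes time $2^N N^{O(1)}$. Switching commutes with complementation, so $H$ is hard if and only if its complement is.

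**Previous results.** The problem is polynomial when $H$ has at most three vertices [6, 7, 11], and when $H$ is $P_4$ [8], the claw [10], or the paw [1]. Jelínková and Kratochvíl [10] gave an infinite family of NP-complete cases, the smallest on nine vertices.

Antony, Cao, Pal and Sandeep [1] proved that $P_{10}$ and $C_7$ are hard, and announced that their proofs extend to longer paths and cycles. They conjectured NP-completeness for $P_6$ and $C_6$, and asked about $K_4$, $C_4$ and the diamond. To our knowledge, these are the best previous results.

**New results.**

**Theorem 1.** There is an $n_0$ such that every graph with at least $n_0$ vertices is hard.

**Theorem 2.** The following graphs are hard:

- (a) $C_t$ for every $t\ge5$;
- (b) $P_t$ for every $t\ge6$;
- (c) $K_t$ for every $t\ge4$.

**Theorem 3.** $\mathrm{Switch}(H)$ is polynomial when $H$ is the diamond $K_4-e$.

Assume $\mathrm P\ne\mathrm{NP}$. Then there are only finitely many polynomial cases, and the least order of a hard graph is four. Moreover, $K_4$ is switching equivalent to the complement of the claw. So switching equivalent graphs can define problems of different complexity, which answers another question of [1].

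We do not obtain a full dichotomy, and our $n_0$ is very large. Among paths, cycles and graphs on at most four vertices, only $P_5$ and $C_4$ remain open, up to complementation.

## 2. Preliminaries

Write $G(u,v)\in\{0,1\}$ for adjacency. A *colouring* is any map $s:V(G)\to\{0,1\}$. The switching $G^s$ is defined by
$$G^s(u,v)=G(u,v)+s(u)+s(v)\pmod 2 .$$
We write $G^A$ when $s=1_A$. Once $H$ is fixed, $s$ is *valid* if $G^s$ has no induced $H$. A set $U$ induces $H$ in $G^s$ exactly when $G[U]=H^s$ under some identification of $U$ with $V(H)$.

**The source problem.** An *NAE instance* consists of Boolean variables and clauses $(x_1,x_2,x_3)$ of three distinct variables. Each clause requires that its variables are not all equal. We may assume that no clause is repeated and that each variable occurs a bounded number of times.

Indeed, replace a 3-SAT clause $a\vee b\vee c$ by $(a,b,d)$ and $(\neg d,c,o)$, where $d$ is new and $o$ is shared by all clauses. The constraint $x\ne y$ is expressed by $(x,y,p),(x,y,q),(x,y,r),(p,q,r)$ with new $p,q,r$. Chains of such constraints remove negations and give each occurrence its own variable.

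This reduction has linear size. By the sparsification lemma [9], to prove $H$ hard it suffices to give a polynomial reduction from 3-SAT or from NAE instances that produces linearly many vertices. Membership in NP is clear.

**Hypergraphs.** A *cycle* of length $k\ge2$ consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, cyclically. The *girth* is the least length of a cycle, and a *hyperforest* has no cycle. Two vertices are *linked* if some edge contains both. This defines the *link graph*.

A hyperforest has the following properties.

- **(F1)** Every cycle of the link graph lies in one edge. Hence a vertex outside an edge $P$ is linked to at most one vertex of $P$.
- **(F2)** If all edges have size at most $p$, the link graph is $(p-1)$-degenerate.

Both follow because the incidence graph is a forest. For (F2), restrict this forest to a vertex set $U$ and the edges meeting $U$ at least twice. A node of degree at most one must be a vertex of $U$.

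## 3. Proof of Theorem 1

Let $H$ have vertex set $V$, with $n=|V|$ sufficiently large.

### 3.1 A general reduction

Let $\pi=(V_1,V_2,V_3)$ be a partition of $V$ into nonempty sets. Let $D$ be a graph on $[4n]$, whose vertices we call *sorts*, and put $D(a,a)=0$.

A **$(\pi,D)$-decomposition** of $H$ consists of a hyperforest on $V$, whose edges are called *pieces*, a map $\tau:V\to[4n]$, and a colouring $s$, such that:

- **(D1)** $H^s(u,v)=D(\tau(u),\tau(v))$ for all distinct unlinked $u,v$.
- **(D2)** For every piece $P$, the map $\tau$ is injective on $P$. Moreover, for some $i$ there is an induced embedding $f:H[P]\to H^{V_i}$ such that $s+1_{V_i}\circ f$ is constant modulo 2 on $P$.

**Lemma 4.** If, for some $\pi$ and $D$, the graph $H$ has no $(\pi,D)$-decomposition, then $H$ is hard.

The proof uses random sparsification in the style of [4, 5].

*Proof.* Take an NAE instance. Label its variables by a map $\gamma$ into $[q]$ so that distinct variables at distance at most $n$ get different labels. Distance is measured in the graph joining variables that share a clause. Occurrences are bounded, so a greedy labelling works with $q$ depending only on $n$.

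*A fixed template.* Put $\Omega=[4n]\times[m]$, and call the first coordinate the sort. A map $e:V\to[q]\times\Omega$ is *admissible of type* $(a_1,a_2,a_3)$ if the $a_i$ are distinct, $e(V_i)\subseteq\{a_i\}\times\Omega$, and the $n$ images have distinct sorts. We claim that for large $m$ there is a family $\mathcal T$ of admissible maps such that:

1. the images of its members form a hypergraph of girth greater than $n$;
2. for every type and all $Z_i\subseteq\{a_i\}\times\Omega$ with $|Z_i|\ge|\Omega|/2$, some $e\in\mathcal T$ satisfies $e(V_i)\subseteq Z_i$ for all $i$.

Keep each admissible map independently with probability $m^{1-n+\delta}$, where $\delta=1/(2n)$. There are $2^{O(m)}$ requirements in item 2, and each is met by at least $m^n$ admissible maps. By Chernoff's bound, with probability tending to one each requirement retains at least $m^{1+\delta}/2$ maps.

The edges of a cycle of length $k$ cover at most $k(n-1)$ points. So the expected number of cycles of length at most $n$ is $O(m^{n\delta})=O(\sqrt m)$. Deleting one map from each such cycle proves the claim. Fix $m$ and $\mathcal T$; they do not depend on the instance.

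*The graph.* The graph $G$ has a vertex set $\{x\}\times\Omega$ for each variable $x$. For each clause $(x_1,x_2,x_3)$ and each $e\in\mathcal T$ of type $(\gamma(x_1),\gamma(x_2),\gamma(x_3))$, define $\hat e:V\to V(G)$ by replacing $\gamma(x_i)$ with $x_i$. Call its image a *gadget*.

The gadgets form a hypergraph of girth greater than $n$. Indeed, the variables involved in a cycle of length at most $n$ have distinct labels, so that cycle would project to a cycle in $\mathcal T$.

Inside each gadget, define adjacency so that $\hat e$ is an isomorphism from $H$. Two vertices in no common gadget are adjacent exactly when their sorts are adjacent in $D$. The number of vertices is linear.

*Correctness.* Given a valid colouring, assign to $x$ a colour occurring on at least half of $\{x\}\times\Omega$. If a clause were violated, item 2 would give a monochromatic gadget, which still induces $H$ after switching.

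Conversely, given a satisfying assignment, colour all of $\{x\}\times\Omega$ with the value of $x$. On every gadget this colouring $s$ corresponds to $1_{V_i}$ or $1-1_{V_i}$ for some $i$. Thus $\hat e$ embeds $H^{V_i}$ in $G^s$.

Suppose $G^s$ contains an induced $H$, and identify its vertex set with $V$. The intersections of gadgets with $V$ that have size at least two form a hyperforest, by the girth bound. Together with the sorts, the colouring $s$ and the maps $f=\hat e^{-1}$, they give a $(\pi,D)$-decomposition. This is a contradiction. ∎

It remains to choose $\pi$ and $D$.

### 3.2 Choosing the partition

Let $B$ be a symmetric $V\times V$ matrix with zero diagonal and entries in $[-1,1]$. Its *discrepancy* is
$$\Gamma(B)=\max_{x\in\{\pm1\}^V}|x^TBx|.$$
The form is affine in each coordinate, so maximising over $[-1,1]^V$ gives the same value. Polarisation gives
$$|u^TBw|\le2\Gamma(B),\qquad \|Bw\|_1\le2\Gamma(B)\qquad(u,w\in[-1,1]^V).\tag{1}$$

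Let $M$ have entry $+1$ on edges of $H$, entry $-1$ on non-edges, and zero diagonal. For a random sign vector $w$, each coordinate of $Mw$ has expected absolute value at least $\sqrt{(n-1)/3}$, by the second and fourth moments. Hence
$$\Gamma(M)\ge n^{3/2}/4.\tag{2}$$
This is the standard argument for the Gale–Berlekamp switching game; see [2].

Given a partition, let $\sigma_i$ be the vector equal to $-1$ on $V_i$ and $+1$ elsewhere. Write $\mathbf 1$ for the all-ones vector.

**Lemma 5.** There is an absolute constant $\kappa>0$ with the following property. Let $n$ be large, let $\Gamma=\Gamma(B)\ge n^{3/2}/4$, and let $\alpha\in[0.3,1/3]$. Put $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\alpha,1-2\alpha)$. Then some partition satisfies, for $i=1,2,3$,
$$\big||V_i|-\alpha_in\big|\le n^{2/3},\qquad |\mathbf 1^TB\mathbf 1-\sigma_i^TB\sigma_i|\ge\kappa\Gamma.$$

*Proof.* Let $x$ attain $\Gamma$, let $\mu$ be the mean of its coordinates, and put $h=x-\mu\mathbf 1$. Expanding $x^TBx$ shows that one of $h^TBh$, $h^TB\mathbf 1$ and $\mathbf 1^TB\mathbf 1$ has absolute value at least $\Gamma/4$.

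For $t\in[0,1/20]$, put
$$p_1=p_2=\alpha\mathbf 1+th,\qquad p_3=(1-2\alpha)\mathbf 1-2th.$$
These vectors lie in $[0,1]^V$ and sum to $\mathbf 1$. The coordinates of $p_i$ sum to $\alpha_in$.

Let $Q(p)=p^TB(\mathbf 1-p)$. Then
$$Q(a\mathbf 1+th)=a(1-a)\,\mathbf 1^TB\mathbf 1+t(1-2a)\,h^TB\mathbf 1-t^2\,h^TBh.$$
Since $\alpha_i\in[0.3,0.4]$, each $Q(p_i)$ is a polynomial in $t$ of degree at most two with a coefficient of absolute value at least $\Gamma/20$.

Fix seven distinct points of $[0,1/20]$. By Lagrange interpolation, for some absolute $\kappa>0$, each of these polynomials has absolute value below $\kappa\Gamma$ at no more than two of the points. Choose $t$ with $|Q(p_i)|\ge\kappa\Gamma$ for all $i$.

Independently for each $v$, put $v$ in $V_i$ with probability $p_i(v)$. With $\eta=1_{V_i}-p_i$,
$$Q(1_{V_i})-Q(p_i)=\eta^TB(\mathbf 1-2p_i)-\eta^TB\eta .$$
By (1), the first term has second moment at most $\|B(\mathbf 1-2p_i)\|_2^2\le2n\Gamma$. The second term has second moment at most $2n^2$. Both bounds are $o(\Gamma^2)$.

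By Chebyshev's inequality, with probability $1-o(1)$ all three size conditions hold and $|Q(1_{V_i})|\ge\kappa\Gamma/2$ for all $i$. Finally, $\mathbf 1^TB\mathbf 1-\sigma_i^TB\sigma_i=4Q(1_{V_i})$. ∎

### 3.3 The case $\Gamma(M)<n^{1.99}$

Write $\Gamma=\Gamma(M)$ and let $D$ be edgeless. Fix $k>80/\kappa$ distinct numbers $\alpha\in[0.3,1/3)$, independently of $n$. By (2), Lemma 5 with $B=M$ gives a partition for each of them. By Lemma 4, it suffices to show that one of these partitions admits no decomposition.

Suppose that all of them admit one. Consider the decomposition for a given $\alpha$, and put $x_v=(-1)^{s(v)}$. By (D1),
$$x_ux_vM_{uv}=-1\quad\text{for all distinct unlinked }u,v.\tag{3}$$

*One piece contains almost every vertex.* Let $p$ be the largest size of a piece, with $p=1$ if there is none. By (F2), at most $(p-1)n$ pairs are linked. Therefore
$$-\Gamma\le x^TMx\le-n(n-1)+4(p-1)n.$$
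So some piece $P$ has $|P|\ge n/5+2$. Put $S=V\setminus P$. By (F1), (3) and (1), we have $|S|(|P|-2)\le2\Gamma$. Hence $|S|\le10\Gamma/n=o(n)$.

*The set $S$ is not too small.* Take $i$ and $f$ from (D2). The sum of $M_{uv}$ over $P\times P$ equals the sum of $\sigma_i(u)\sigma_i(v)M_{uv}$ over $f(P)\times f(P)$. Each sum omits at most $2n|S|$ entries of the full matrix. Thus
$$\kappa\Gamma\le|\mathbf 1^TM\mathbf 1-\sigma_i^TM\sigma_i|\le4n|S|.\tag{4}$$

*The degrees in $S$ determine $\alpha$.* Let $v\in S$. By (F1), (3) and (D2), there is a sign $\varepsilon$ such that $M_{vu}=\varepsilon\sigma_i(f(u))$ for all but at most one $u\in P$. So $|(M\mathbf 1)_v|$ differs from $|n-2|V_i||$ by at most $2|S|+2$. It follows that $|(M\mathbf 1)_v|/n$ is within $o(1)$ of $1-2\alpha$ or of $4\alpha-1$.

As $\alpha$ varies, these $2k$ constants are distinct and at least $0.2$. For large $n$, the $k$ sets $S$ are therefore disjoint, and each of their vertices has $|(M\mathbf 1)_v|\ge n/10$. By (4),
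$$\|M\mathbf 1\|_1\ge k\cdot\frac{\kappa\Gamma}{4n}\cdot\frac n{10}>2\Gamma,$$
contradicting (1). Hence $H$ is hard.

### 3.4 The case $\Gamma(M)\ge n^{1.99}$

Call a vertex set *flat* if it is independent in some switching of $H$. Flatness depends only on the induced subgraph, is invariant under switching, and passes to subsets. Put $r=\lceil10\log_2n\rceil$ and $L=6r^2$.

**Lemma 6.** There is a graph $D$ with the following property. If $H$ has a $(\pi,D)$-decomposition, then there is a union $S$ of at most $L$ flat sets such that $H-S$ has an induced embedding in some $H^{V_i}$.

*Proof.* Choose $D$ uniformly at random. A *bad configuration* consists of distinct vertices $a_1,\dots,a_r,b_1,\dots,b_r$ of $H$, with pairwise distinct sorts $\tau$ and arbitrary colours $s$, such that
$$H^s(a_j,b_{j'})=D(\tau(a_j),\tau(b_{j'}))\quad\text{for all }j,j'.$$
The expected number of bad configurations is at most $(8n^2)^{2r}2^{-r^2}<1$. Fix $D$ with none.

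In a decomposition, vertices of the same sort are unlinked by (D2). By (D1), they form a flat set.

Suppose some piece $P$ has at least $3r$ vertices. If $V\setminus P$ had $r$ vertices of distinct sorts, discard from $P$ the at most $2r$ vertices that are linked to one of them or share a sort with one of them. At least $r$ vertices remain, giving a bad configuration. So $S=V\setminus P$ uses fewer than $r$ sorts, and (D2) supplies the embedding.

Otherwise, (F2) shows that the link graph is properly $3r$-colourable. If $V$ used at least $6r^2$ sorts, there would be $2r$ pairwise unlinked vertices of distinct sorts, again a bad configuration. So $S=V$ works. ∎

The next lemma provides vertex weights that every such embedding almost preserves.

For $\ell>0$, let $\mathcal K_\ell$ be the set of all $z\in[0,1]^V$ of the form $\sum_F\lambda_F1_F$, where the sets $F$ are flat, $\lambda_F\ge0$, and $\sum_F\lambda_F\le\ell$. This set is compact and convex. Let $z$ be its point nearest to $\mathbf 1$ in the Euclidean norm $\|\cdot\|$, and put
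$$y=\mathbf 1-z,\qquad B_{uv}=y_uy_vM_{uv}.$$

**Lemma 7.** Suppose $S$ is a union of at most $L$ flat sets and $f:H-S\to H^{V_i}$ is an induced embedding. Then
$$|\mathbf 1^TB\mathbf 1-\sigma_i^TB\sigma_i|\le10n^2\sqrt{L/\ell}.$$

*Proof.* Let $z'$ equal $z\circ f$ outside $S$, and $1$ on $S$. Preimages of flat sets under $f$ are flat, so $z'\in\mathcal K_{\ell+L}$. With $\theta=L/(\ell+L)$, we get $z''=(1-\theta)z'\in\mathcal K_\ell$.

Put $y'=\mathbf 1-z'$. Let $y^*$ equal $y$ on the image of $f$, and zero elsewhere. Then $\|y\|^2-\|y'\|^2=\|y-y^*\|^2$. The nearest-point property gives
$$\|y\|^2+\|z-z''\|^2\le\|\mathbf 1-z''\|^2\le\|y'\|^2+2\theta n.$$
Consequently $\|y-y^*\|^2+\|z-z''\|^2\le2\theta n$. Since $\|z'-z''\|\le\theta\sqrt n$, we obtain
$$\|y-y^*\|\le2\sqrt{\theta n},\qquad\|y-y'\|\le3\sqrt{\theta n}.$$

Let $M'_{uv}=\sigma_i(u)\sigma_i(v)M_{uv}$. Since $f$ is an embedding, $y'^TMy'=y^{*T}M'y^*$. For any matrix $R$ with entries in $[-1,1]$ and any $u,w\in[0,1]^V$,
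$$|u^TRu-w^TRw|\le2n\|u-w\|_1\le2n^{3/2}\|u-w\|.\tag{5}$$
Applying (5) twice gives $|y^TMy-y^TM'y|\le10n^2\sqrt\theta$, as required. ∎

We now choose $\ell$.

*Every flat set has fewer than $n^{0.9}$ vertices.* Take $\ell=n^{0.05}$. Then $\|z\|_1\le n^{0.95}$, so (5) gives
$$\Gamma(B)\ge\Gamma(M)-2n^{1.95}\ge n^{1.99}/2.$$
The bound in Lemma 7 is $O(n^{1.975}\log n)$.

*Some flat set $W$ has at least $n^{0.9}$ vertices.* Replace $H$ by its complement, and define $M$, flat sets, $D$ and $B$ for this new graph. Now $W$ is a clique in some switching. Switching preserves the parity of the number of edges on each triple, so every flat set meets $W$ in at most two vertices.

Take $\ell=\sqrt n$. Then $\sum_{v\in W}y_v\ge|W|-2\sqrt n$. Evaluate the form of $B$ on the signs that switch $W$ to a clique, extended by zero. This gives
$$\Gamma(B)\ge(|W|-2\sqrt n)^2-n\ge n^{1.8}/2.$$
The bound in Lemma 7 is $O(n^{1.75}\log n)$.

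In both cases, the bound in Lemma 7 is less than $\kappa\Gamma(B)$ for large $n$. Choose $\pi$ by Lemma 5 for this $B$, with $\alpha=1/3$. By Lemmas 6 and 7, there is no $(\pi,D)$-decomposition. Lemma 4 completes the proof of Theorem 1. ∎

## 4. Cycles: proof of Theorem 2(a)

Let $t\ge5$, and let $H$ be the complement of $C_t$. It is 2-connected and $(t-3)$-regular. We use two of its switchings.

- In $H^{\{v\}}$, the vertex $v$ has degree two and lies in a triangle. Hence $H^{\{v\}}\not\cong H$. For $t\ge6$, the graph $H-v$ is 2-connected, and so is $H^{\{v\}}$.
- If $a,b$ are consecutive on $C_t$, both have degree one in $H^{\{a,b\}}$. Hence $H^{\{a,b\}}\not\cong H$.

We build $G$ as a union of $t$-vertex graphs, called *cells*, whose vertex sets form a hypergraph of girth greater than $t$. By (F1), every 2-connected subgraph on at most $t$ vertices then lies in one cell.

**Wires.** We first build an equality gadget, in the spirit of the signal senders of [3]. A *rule* is a cell $H^{\{v\}}$, with *head* $v$ and $t-1$ *tails*. In a valid colouring, if all tails have the same colour, then so does the head. This way of propagating a colour is also used in [1].

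A *tree of depth $0$* is a single vertex. A *tree of depth $d$* is a rule whose head is the root and whose tails are the roots of disjoint trees of depth $d-1$. If all $(t-1)^d$ leaves have one colour, then so does the root.

Erdős and Hajnal [4] proved that for all $k,g\ge2$ there is a finite $k$-uniform hypergraph of girth greater than $g$ in which every 2-colouring has a monochromatic edge. Take such a hypergraph $\mathcal J$ with $k=2(t-1)^t$ and $g=t$. Add two vertices $u,w$. Split each edge of $\mathcal J$ into two halves, and make them the leaf sets of two trees of depth $t$ with roots $u$ and $w$. All other tree vertices are new. Call the result a *wire* with ends $u,w$.

Some edge of $\mathcal J$ is monochromatic, so every valid colouring gives $u$ and $w$ the same colour. The ends are at distance at least $2t$.

The cells of a wire have girth greater than $t$. No cycle lies in a single tree. A cycle passing from one tree to another at a root uses at least $2t$ cells. Any other cycle yields a cycle of $\mathcal J$ that is no longer.

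**The reduction.** For each variable $x$ of an NAE instance, create vertices $x$ and $\bar x$. Add a *negation cell* $H$, with one vertex wired to $x$ and all others wired to $\bar x$.

For each clause $(x_1,x_2,x_3)$, add a *clause cell* $H^{\{a,b\}}$. Wire $a$ to $x_1$, wire $b$ to $x_2$, and wire its other vertices to $\bar x_3$.

Wires are disjoint except at their ends. So the girth remains greater than $t$, and distinct negation or clause cells are at distance greater than $t$. The size is linear.

In a valid colouring, the negation cell forces $x$ and $\bar x$ to differ. If the three variables of a clause had equal colours, its cell would switch to $H$. So a valid colouring satisfies the instance.

Conversely, extend a satisfying assignment to a colouring $s$ in which $\bar x$ is opposite to $x$ and every wire is monochromatic. Every cell is then monochromatic or has one *exceptional* vertex, whose colour differs from all the others. In a clause cell, this vertex is $a$ or $b$.

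Suppose $G[U]=H^s$. If $s$ is constant on $U$, then $G[U]\cong H$ is a cell, and so a negation cell. But negation cells are not monochromatic.

Otherwise, the bichromatic edges of $H^s$ are exactly those of $C_t$, and there are at least two. Any two of them meet or are joined by an edge of $H^s$, since $C_t$ contains no 4-cycle. They therefore lie in a single negation or clause cell, and all contain its exceptional vertex $v$.

Thus they are the two edges of $C_t$ at $v$, and $G[U]=H^{\{v\}}$. The cell is not a clause cell, because there $v$ has degree one. So it is a copy of $H$. For $t=5$, it would contain a triangle, which is impossible. For $t\ge6$, it would equal the 2-connected graph $H^{\{v\}}$, which is also impossible. Hence $s$ is valid. ∎

## 5. Paths: proof of Theorem 2(b)

Let $H=P_t$ with $t\ge6$, and number its vertices $1,\dots,t$ in order. A coloured path is *alternating* if all its edges are bichromatic.

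**Lemma 8.** If $H^c$ is triangle-free, then the coloured graph $(H^c,c)$ is one of the following:

1. a monochromatic $P_t$;
2. the graph obtained when $c$ alternates along $H$;
3. for $t=6$, a path coloured $010010$ or $101101$.

In case 2, all edges are bichromatic. The graph is $P_4+K_2$ for $t=6$, is $P_7$ for $t=7$, and is connected and contains a cycle for $t\ge8$.

*Proof.* Suppose $c$ is neither constant nor alternating. Exchanging colours if necessary, some edge has both ends coloured $0$. For every such edge $\{i,i+1\}$, triangle-freeness forces $A=c^{-1}(1)\subseteq\{i-1,i+2\}$.

If $|A|=1$, at most two edges avoid $A$ and at most two meet it, contradicting $t\ge6$. If $|A|=2$, one edge avoids $A$ and at most four meet it. This forces $t=6$ and $A=\{2,5\}$. Then $H^c$ is the path $6,2,4,3,5,1$, which is case 3.

For alternating $c$, two vertices are adjacent in $H^c$ exactly when their difference is odd and at least three. For $t=6$ this gives the path $3,6,1,4$ and the edge $\{2,5\}$. For $t=7$ it gives the path $3,6,1,4,7,2,5$. Each further vertex $j$ is adjacent to $j-3$ and $j-5$. ∎

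**Lemma 9.** Let $X,Y$ partition $V(H)$, with $|X|,|Y|\ge2$. If $H^c$ has no edge between $X$ and $Y$, then $t=6$, the colouring $c$ alternates along $H$, and the parts are $\{2,5\}$ and $\{1,3,4,6\}$.

*Proof.* Let subscripts denote colours. The edges of $H$ between $X$ and $Y$ are exactly all $X_0$–$Y_1$ pairs and all $X_1$–$Y_0$ pairs.

Suppose one of these four sets is empty, say $X_0$. Connectivity gives $Y_0\ne\emptyset$. Thus $X=\{j-1,j+1\}$ and $Y_0=\{j\}$ for some $j$. These three vertices form a component of $H$, a contradiction.

So both complete bipartite graphs are subpaths on at most three vertices. Hence $t=6$, and they are $1,2,3$ and $4,5,6$. The edge $\{3,4\}$ belongs to neither, so $3$ and $4$ lie in the same part. This determines the parts. Finally, $c(2)=c(4)$ because $2$ and $4$ are nonadjacent, so $c$ alternates. ∎

**Wild vertices.** We specify a triangle-free graph $F$, some of whose vertices are called *wild*. The graph $G$ arises by replacing each wild vertex with a copy of $P_t$, called its *module*. Every vertex of the module inherits the adjacencies of the wild vertex.

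A *reading* of a colouring $s$ of $G$ is a colouring of $F$ that agrees with $s$ on ordinary vertices and is arbitrary on wild ones. If $s$ is valid, every module contains both colours. Hence every reading is valid for $F$.

Call $s$ *standard* if each module is coloured $0001\cdots1$ along its path. Suppose $s$ is standard and $U$ induces $H$ in $G^s$. Let $X$ be the intersection of $U$ with a module. The switched module contains a $K_4$ on its vertices $1,2,5,6$, so $|X|\le t-2$.

Let $Z\subseteq U\setminus X$ consist of the vertices adjacent to the module in $G$, and put $c=s+1_Z$ on $U$. Then $H^c=G[U]^Z$ has no edge between $X$ and $U\setminus X$. Apply Lemma 9. The case $X=\{1,3,4,6\}$ would require three bichromatic edges in the module, which has only one. We conclude:

> **(∗)** The set $U$ meets each module in at most one vertex, except that for $t=6$ one module may meet it in exactly the vertices $2,5$ of $H$.

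Outside the exceptional case, $F$ under some reading contains one of the coloured graphs of Lemma 8.

### The case $t\ge7$

For each variable $x$ of an NAE instance, take an ordinary vertex $x$ with a pendant path of $t-3$ wild vertices.

For each clause $(x_1,x_2,x_3)$, take an ordinary path $y_1\cdots y_{t-2}$. Put $x(1)=x(2)=x_1$, put $x(3)=x_2$, and put $x(j)=x_3$ for $j\ge4$. For each $j$, add a wild vertex $w_j$ adjacent to $y_j$ and $x(j)$. The resulting graph $F$ is triangle-free and has linear size.

Let $s$ be valid. The pendant path at $x(j)$, followed by $x(j),w_j,y_j$, is an induced $P_t$. No reading makes it monochromatic, so $s(y_j)\ne s(x(j))$. The induced path $w_1y_1\cdots y_{t-2}w_{t-2}$ shows that the $y_j$ do not all have one colour. Hence every clause is satisfied.

Conversely, extend a satisfying assignment to a standard colouring with each $y_j$ opposite to $x(j)$. Suppose it is not valid. By (∗) and Lemma 8, some reading has a connected $t$-vertex subgraph $J$ whose edges are all monochromatic or all bichromatic. Moreover, $J$ is a path or contains a cycle.

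Exactly one of the two edges at each $w_j$ is bichromatic, so $J$ uses at most one of them. Thus $J$ lies in one of two kinds of tree:

- a variable vertex together with its pendant path and its neighbours $w_j$;
- a clause path together with its pendant vertices $w_j$.

So $J$ is a path. In the first kind of tree, every path has at most $t-1$ vertices. In the second, the only $t$-vertex path contains all the $y_j$. It has the monochromatic edge $y_1y_2$, and it has a bichromatic edge because the clause is satisfied. This is a contradiction.

### The case $t=6$

Take an ordinary vertex for each variable. For each clause $(x_1,x_2,x_3)$, take an ordinary path $y_1m_1y_2m_2y_3$, and wild vertices $w_i$ adjacent to $x_i$ and $y_i$. Add a *spare component* consisting of two adjacent wild vertices. This graph $F$ is bipartite, with all vertices $x$ and $y_i$ on one side.

Let $s$ be valid. No reading has an induced alternating $P_4$. Otherwise we could colour the spare edge bichromatically and obtain the graph in case 2 of Lemma 8, which switches to $P_6$.

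We claim that $s(x_i)\ne s(y_i)$. Suppose both are, say, $0$, and let $m$ be a neighbour of $y_i$ on the clause path. The path $x_iw_iy_im$ forces $s(m)=0$. Choose an edge $bb'$ in the module of $w_i$ with $s(b)=0$ and $s(b')=1$. Choose a vertex $d$ of colour $0$ in a spare module. Then $x_i,b,y_i,m,b',d$ is an induced $P_6$ in $G^s$, which proves the claim.

If $y_1,y_2,y_3$ had one colour, the paths $w_1y_1m_1y_2$ and $w_3y_3m_2y_2$ would force $m_1$ and $m_2$ to have it too. Some reading would then make $w_1y_1m_1y_2m_2y_3$ monochromatic. So every clause is satisfied.

Conversely, take a satisfying assignment. Colour $y_i$ opposite to $x_i$, give $m_j$ the colour of $y_j$, and use the standard colouring on the modules.

In any reading, only vertices $x$ or $y_i$ can have two neighbours of the opposite colour. These vertices lie on one side of the bipartition. Hence no reading contains an alternating $P_4$, or a path coloured $010010$ or $101101$.

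A monochromatic path uses at most one edge at each $w_i$, and it cannot contain all three vertices $y_i$ of a clause. It therefore has at most five vertices. This excludes all graphs of Lemma 8.

It remains to exclude the exceptional case of (∗), say at the wild vertex $w$. The other four vertices of $U$ correspond to distinct vertices of $F$. In $H^c$ they form a path $p_1p_2p_3p_4$ on which $c$ alternates. Recall that $G[U]=(H^c)^Z$ and $s=c+1_Z$, where $Z$ is the set of neighbours of $w$ among these four vertices. We have $|Z|\le2$. Up to reversing the path, the cases are as follows.

- If $Z=\emptyset$, then $p_1p_2p_3p_4$ is alternating in some reading.
- If $Z=\{p_1\}$, then $p_1p_3p_4$ is a triangle of $F$.
- If $Z=\{p_2\}$, then $wp_2p_4p_3$ is alternating in some reading.
- If $|Z|=2$, its two vertices differ under $s$, and hence under $c$. Either they are consecutive and form a triangle with $w$, or $Z=\{p_1,p_4\}$ and $wp_1p_3p_2p_4$ is a 5-cycle of $F$.

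Every case is impossible, so $s$ is valid. ∎

## 6. Complete graphs: proof of Theorem 2(c)

We reduce from systems of constraints $(a\wedge b)\ne(c\wedge d)$, where $a,b,c,d$ are literals. The constraint $(a\wedge b)\ne(g\wedge g)$ is a NAND gate, and $(g\wedge g)\ne(g\wedge\neg g)$ makes $g$ true. So 3-SAT reduces to such systems with linear size. For every variable $v$, add the tautology $(v\wedge v)\ne(\neg v\wedge\neg v)$.

Vertices will have labels in $\mathbb Z_6$. Two labels are *far* if their cyclic distance is at least two. Adding $3$ to one of two labels reverses whether they are far.

Call a labelled graph *good* if it satisfies two conditions:

- the ends of each edge have far labels, or labels $\{0,1\}$, or labels $\{0,5\}$;
- no triangle has labels $\{0,1,5\}$.

A good graph is $K_4$-free. Indeed, a $K_4$ would have four distinct labels whose nonzero members are pairwise far. These labels must be $\{0,1,3,5\}$, contrary to the second condition.

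**Main vertices.** For each variable $v$, create *partners* $y_v,y_{\neg v}$ with label $4$, and partners $z_v,z_{\neg v}$ with label $2$. For each constraint $(a\wedge b)\ne(c\wedge d)$, create partners $x,x'$ with label $0$. Declare $x$ *tied* to $y_a$ and $z_b$, and declare $x'$ tied to $y_c$ and $z_d$.

**Anchor vertices.** The anchors induce the disjoint union of the following graphs.

- Vertices $c_1,\dots,c_{3t-2}$, adjacent when their cyclic distance is at most $t-2$. Their labels are $0,1,3,5$, followed by $t-2$ repetitions of $0,2,4$.
- Twelve copies of $K_{t-1}$. For each of the triples $\{0,2,4\}$, $\{1,3,5\}$, $\{0,1,3\}$, $\{0,3,5\}$ and each label in it, one copy uses that label $t-3$ times and the other two labels once each.

Since $3t-2>3(t-2)$, every clique in the first graph lies among $t-1$ consecutive vertices. Any three consecutive vertices form a good triangle. Hence every anchor clique lies in a $K_{t-1}$ containing a good triangle.

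A pair containing a main vertex is adjacent exactly when its labels are far, except that this rule is reversed for partners and for tied pairs. This defines $G$, which has linear size.

If a colouring $s$ is zero on the anchors, add $3$ to the label of each vertex coloured $1$. The same adjacency rules then describe $G^s$. We use these updated labels below.

**A valid colouring gives a solution.** Let $Q,Q'$ be disjoint $(t-1)$-cliques of $G$ with no edges between them, and let subscripts denote colours. Both $Q_0\cup Q'_1$ and $Q_1\cup Q'_0$ are cliques of $G^s$. Each must have exactly $t-1$ vertices, so $|Q_1|=|Q'_1|$.

It follows that all sets of $t-1$ consecutive vertices $c_i$, and all twelve copies of $K_{t-1}$, contain equally many ones. Thus $s(c_i)=s(c_{i+t-1})$. Since $\gcd(t-1,3t-2)=1$, all $c_i$ have one colour, which we may take to be $0$. Then all anchors have colour $0$.

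In each row below, the listed main vertices and anchor clique would together form a $K_t$ in $G^s$.

| Main vertices | Anchor clique |
|---|---|
| partners with the same label $j$ | $K_{t-2}$ with labels in $\{j+2,j+4\}$ |
| a tied pair with labels $3,4$ | $K_{t-2}$ with labels in $\{0,1\}$ |
| a tied pair with labels $3,2$ | $K_{t-2}$ with labels in $\{0,5\}$ |
| a vertex labelled $0$ tied to vertices labelled $1,5$ | $K_{t-3}$ with label $3$ |

So partners have different colours, and
$$s(x)=s(y_a)\wedge s(z_b),\qquad s(x')=s(y_c)\wedge s(z_d).\tag{6}$$
The added tautologies force $s(y_v)=s(z_v)$. These values satisfy the system.

**A solution gives a valid colouring.** Colour the anchors $0$. Colour $y_a$ and $z_a$ with the value of the literal $a$, and define the remaining colours by (6).

Partners are now nonadjacent. A tied pair is adjacent only if its labels are $\{0,1\}$ or $\{0,5\}$. By (6), no main vertex labelled $0$ has both a neighbour labelled $1$ and a neighbour labelled $5$.

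Hence the main vertices, together with any one good anchor triangle, induce a good graph. Every clique of $G^s$ has at most $t-4$ anchors outside a suitable such triangle. It therefore has at most $3+(t-4)=t-1$ vertices. ∎

## 7. The diamond: proof of Theorem 3

A triangle-free switching can be detected in polynomial time [6, 7]. So it suffices to look for a diamond-free switching $F$ containing a triangle $T$. Try all choices of $T$ and of its colours.

In $F$, the triangle $T$ and the vertices complete to it form a clique $Q$. Every vertex outside $Q$ has at most one neighbour in $Q$.

Switch the vertices outside $T$ so that each has at most one neighbour in $T$, and call the result $G'$. Let $W$ be the set of those with no neighbour in $T$. Then $F=G'^A$ for some $A\subseteq W$, and $Q=T\cup A$. We search for $A$ in two cases.

*Some two vertices $u_1,u_2\notin Q$ are nonadjacent.* Guess them, along with the at most two vertices of $A$ adjacent to one of them in $F$. All other vertices of $A$ lie in
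$$C=W\cap N_{G'}(u_1)\cap N_{G'}(u_2).$$
The set $C\cap A$ is a clique. The set $C\setminus A$ is independent, because $F$ is diamond-free. One partition of $C$ into a clique and an independent set can be found by 2-SAT, and any other differs from it in at most two vertices. So we can list and test all candidates for $A$.

*The vertices outside $Q$ form a clique.* Both $T\cup A$ and its complement are cliques of $G'^A$ exactly when every non-edge of $G'-T$ has precisely one end in $A$. This condition on $A\subseteq W$ is a 2-SAT instance.

For every solution, the edges between the two cliques form the same graph $J$. It consists of the non-edges of $G'-T$ and the edges of $G'$ leaving $T$.

If $J$ has maximum degree at most one, every solution gives two cliques joined by a matching, which is diamond-free. Otherwise, take a vertex $v$ of degree at least two in $J$. To avoid a diamond, $v$ must be complete to the opposite clique. That clique is therefore $N_J(v)$, which determines the partition, and we test it directly. ∎
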